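\documentclass[10pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}\newcommand{\bO}{\mathbb O}\newcommand{\bH}{\mathbb H}
\newcommand{\g}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\fq}{\mathfrak q}
\newcommand{\fk}{\mathfrak k}\newcommand{\fp}{\mathfrak p}\newcommand{\fl}{\mathfrak l}
\newcommand{\fc}{\mathfrak c}\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}
\newcommand{\so}{\mathfrak{so}}\newcommand{\su}{\mathfrak{su}}
\newcommand{\fsp}{\mathfrak{sp}}\newcommand{\fsl}{\mathfrak{sl}}
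\newcommand{\cH}{\mathcal H}\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}\newcommand{\cU}{\mathcal U}\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}\newcommand{\cN}{\mathcal N}\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}\newcommand{\cW}{\mathcal W}
\newcommand{\sH}{\mathsf H}\newcommand{\sV}{\mathtt V}\newcommand{\sE}{\mathtt E}
\newcommand{\dd}{\mathtt d}\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}\newcommand{\nin}{\noindent}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Inn}{Inn}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fix}{Fix}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\conv}{conv}\DeclareMathOperator{\AdS}{AdS}

\begin{document}
\title{Localizable representations on compactly causal symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
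\maketitle

\begin{abstract}
Let $M=G/H$ be a compactly causal symmetric space with a modular flow, where $G$ is semisimple without compact factors and $H$ is connected. We determine all antiunitary representations that carry a net of real subspaces on $M$ with the Reeh--Schlieder and Bisognano--Wichmann properties. For these spaces this solves a problem of Neeb and \'Olafsson, and it disproves their conjecture that positive energy suffices. Besides positive energy and an integrality condition on the spin, the criterion is that the nilpotent orbit of almost every irreducible constituent meets the complexified tangent space of $M$. On anti-de Sitter space of dimension at least four, it excludes exactly the singletons.

Necessity rests on a continuation theorem which holds in arbitrary Lie groups. It continues the matrix coefficients of a sufficiently localized vector from the isotropy group to its compact dual, and so expands the vector into finite-component point fields. Sufficiency rests on an embedding of each unitary highest weight module into a scalar one of the same rank, tensored with a finite-dimensional module.
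\end{abstract}

\tableofcontents

\section{Introduction}

Which representations of a symmetry group describe states that can be prepared in arbitrarily small regions of space-time? Modular localization (\cite{BGL02}) turns this question from Algebraic Quantum Field Theory into one about representations alone.

Let $G$ be a connected Lie group and $h\in\g$ an {\it Euler element}, so that $\ad h\neq0$ is diagonalizable with spectrum in $\{-1,0,1\}$. Suppose that $\tau_h=e^{\pi i\ad h}$ integrates to $G$. An {\it antiunitary representation} of $G_{\tau_h}=G\rtimes\{1,\tau_h\}$ consists of a unitary representation $(U,\cH)$ of $G$ and a conjugation $J$ with $JU(g)J=U(\tau_h(g))$. It determines the standard subspace
\[ \sV:=\Fix(J\Delta^{1/2}),\qquad \Delta:=e^{2\pi i\,\partial U(h)}.\]
Let $M=G/H$, and let $W\subseteq M$ be an open subset invariant under $\exp(\R h)$. We call $U$ {\it localizable on $M$} if there are closed real subspaces $\sH(\cO)\subseteq\cH$, for $\cO\subseteq M$ open, such that:
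\begin{itemize}
\item[(Iso)] $\cO_1\subseteq\cO_2$ implies $\sH(\cO_1)\subseteq\sH(\cO_2)$.
\item[(Cov)] $U(g)\sH(\cO)=\sH(g\cO)$ for $g\in G$.
\item[(RS)] $\sH(\cO)+i\sH(\cO)$ is dense for $\cO\ne\emptyset$ (Reeh--Schlieder property).
\item[(BW)] $\sH(W)=\sV$ (Bisognano--Wichmann property).
\end{itemize}
Candidates for such nets come from real subspaces $\sE\subseteq\cH^{-\infty}$ of distribution vectors, which play the role of a field at the base point. With the projection $q_M\colon G\to M$, one puts
\[ \sH^M_\sE(\cO):=\overline{\operatorname{span}_\R\,U^{-\infty}\big(C_c^\infty(q_M^{-1}(\cO),\R)\big)\sE}.\]

On four-dimensional Minkowski space, the massive and the finite helicity representations are localizable. Those of infinite spin are not, by a theorem of Longo, Morinelli and Rehren \cite{LMR16}. On the non-compactly causal symmetric spaces of linear groups, such as de Sitter space, all representations are localizable (\cite{FNO23,MN24}; see \cite{Ne25} for a survey).

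Less is known for {\it compactly causal} symmetric spaces, such as anti-de Sitter space. Neeb and \'Olafsson identified the wedge $W$ in \cite{NO23}. They constructed nets for positive energy representations with a cyclic $H$-fixed distribution vector (\cite[Thm.~7.5]{NO23}), and for all irreducible positive energy representations if $h$ is central in $\fh$ (\cite{NO21}). In \cite[Problem~10.1]{NO23} they ask for a characterization of the representations admitting a subspace $\sE$ with $\sH^M_\sE(W)=\sV$, and they conjecture that positive energy is enough.

We solve this problem for $G$ semisimple without compact factors and $H$ connected. The answer involves two invariants of an irreducible positive energy representation $\rho$ of a simple hermitian group of real rank $r$. Its {\it rank} $\rk\rho\in\{0,\dots,r\}$ labels its nilpotent orbit, and its {\it phase} $\nu(\rho)\in\R/\Z$ vanishes exactly if $\rho$ factors through a linear group. The irreducible spaces $M$ come in four types, and we call an irreducible positive energy representation {\it compatible} with $M$ according to the following table. For reducible spaces the condition is imposed on each factor.
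\begin{center}
\begin{tabular}{|l|l|l|}\hline
Type of $M$ & Representation & Condition\\ \hline
group type & $\rho_1\boxtimes\overline{\rho_2}$ & $\rk\rho_1=\rk\rho_2$ and $\nu(\rho_1)=\nu(\rho_2)$\\
Cayley type & $\rho$ & none\\
split type & $\rho$ & none\\
non-split type & $\rho$ & $\rk\rho$ is even\\ \hline
\end{tabular}
\end{center}
The rank conditions have a uniform meaning: the nilpotent orbit of the representation meets $\fq_\C=T_{eH}(M)_\C$ (Remark~\ref{rem:orbit}).

Our first main result, the Localization Theorem~\ref{thm:main}, applies to arbitrary antiunitary representations $U$. It contains the equivalence of the following statements:
\begin{itemize}
\item $U$ is localizable on $M$.
\item $\sH^M_\sE(W)=\sV$ for some real subspace $\sE\subseteq\cH^{-\infty}$.
\item $U|_G$ is a direct integral of compatible representations.
\end{itemize}
So the conjecture holds for Cayley and split type, and it fails for the other two types if $G$ is simply connected. A counterexample for a linear group is the scalar singleton of ${\rm SO}_{2,4}(\R)_e$ on $\AdS^5$. Since irreducibility is not assumed, the theorem also restricts the vacuum representations of nets of von Neumann algebras, free or interacting (Corollary~\ref{cor:vn}).

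The main difficulty is that a net comes without any field at a point, and $M$ has no dilations with which to produce one, as is done for chiral nets in \cite{FJ96}. Our second main result (Theorem~\ref{thm:cont}) uses a compact group instead. For spaces of group or non-split type, it shows that, if $\xi$ is localized near $eH$ and $v$ is an analytic vector, then $g\mapsto\la\xi,U(g)v\ra$ continues from $H$ to the compact real form of $H_\C$. Its Peter--Weyl series expands $\xi$ into $\fh$-finite functionals. The nilpotent orbit is then controlled by a theorem of Vogan \cite{Vo91}, in the form given by Gourevitch and Sayag \cite{GS21}. Our third main result (Theorem~\ref{thm:fields}) goes in the other direction and constructs finite-component distribution vectors in all compatible representations, including the singular ones.

Theorem~\ref{thm:cont} is related in spirit to the work of Bros, Epstein and Glaser \cite{BEG67}, who derive analyticity in the extended tube and finite covariance of Wightman functions from locality and the spectrum condition. That singletons have no local description inside anti-de Sitter space is a familiar expectation in physics (cf.\ \cite{FF78}). Rehren \cite{Re00} showed that an additivity property of a boundary theory excludes compactly localized observables in the bulk. For $H$-fixed distribution vectors in the Cayley case, see \cite{KN02}.

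\medskip
\nin{\bf Structure of this paper:} Section~\ref{sec:2} fixes the setting and collects facts on highest weight representations. Section~\ref{sec:3} contains the continuation theorem. Sections~\ref{sec:4} and~\ref{sec:5} treat the necessity and the sufficiency of compatibility, and Section~\ref{sec:6} combines them. After some open problems, we spell out the result for anti-de Sitter space in Section~\ref{sec:8}. The appendix proves a local version of Bochner's Tube Theorem.

\medskip
\nin{\bf Notation:}
\begin{itemize}
\item Hilbert spaces are separable, and scalar products are linear in the second argument.
\item $\partial U(x)$ is the skew-adjoint generator of $U(\exp tx)$, $\dd U$ is the derived representation, and $C_U=\{x\in\g: -i\partial U(x)\ge0\}$.
\item $\cH^{-\infty}$ is the antidual of the space $\cH^\infty$ of smooth vectors. A subset $\sE\subseteq \cH^{-\infty}$ is {\it generating} if $U^{-\infty}(C_c^\infty(G))\sE$ is total in $\cH$.
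\item $\g_j(h)=\ker(\ad h-j)$, $G^h$ is the centralizer of $h$, and $G^h_e$ is its identity component.
\item A vector or functional is {\it $\fl$-finite} if it lies in a finite-dimensional $\fl$-invariant subspace.
\end{itemize}

\section{Causal symmetric spaces and positive representations}\label{sec:2}

In this section we recall what we need from \cite{NO23}, define the rank and the phase, and prove two estimates.

\subsection{The global setting}\label{subsec:2.1}

Except in Section~\ref{sec:3}, $(\g,\tau,C,h)$ is a {\it modular compactly causal symmetric Lie algebra}. Thus $\g=\fh\oplus\fq$ is the eigenspace decomposition for an involution $\tau$, the cone $C\subseteq\fq$ is closed, convex, pointed, generating and $\Inn_\g(\fh)$-invariant with elliptic interior, and $h\in\fh$ is an Euler element of $\g$ with $\tau_h(C)=-C$. {\it We assume that $\g$ is semisimple, and that no non-zero ideal is compact or contained in $\fh$.} Further, $G$ is a connected group to which $\tau$ and $\tau_h$ integrate, $H=(G^\tau)_e$, $M=G/H$ and $o=eH$.

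By \cite[Thm.~2.4]{NO23}, we have $C=C_\g\cap\fq$ for a pointed generating invariant cone $C_\g=-\tau(C_\g)$. Intersecting it with $-\tau_h(C_\g)$, we may assume that it is also $-\tau_h$-invariant. With $C_\pm:=\pm C_\g\cap\g_{\pm1}(h)$, we obtain the open semigroup $S$ and the {\it wedge} $W$:
\[ S:=G^h_e\exp(C_+^0+C_-^0),\qquad W:=S.o .\]
This is the domain $W_M(h)_{eH}$ of \cite[Prop.~6.1]{NO23}.

All simple ideals of $\g$ are hermitian of tube type, and $h$ has a non-zero component in each of them. We write $(\g,\tau)=\bigoplus_j(\g_j,\tau)$ for the decomposition into irreducible summands, and $h=\sum_j h_j$. By \cite[Table~1]{NO23}, each pair $(\g_j,\fh_j)$ is one of the following:
\begin{itemize}
\item[(GT)] Group type: $\g_j=\g'\oplus\g'$ with $\g'$ simple, and $\fh_j$ is the diagonal.
\item[(CT)] Cayley type: $\g_j$ is simple and $\fh_j$ is the centralizer of an Euler element $h'$, not necessarily equal to $h_j$.
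\item[(ST)] Split type with $r\ge3$: $(\su_{r,r}(\C),\so_{r,r}(\R))$, $(\so^*(4r),\so_{2r}(\C))$, $(\mathfrak e_{7(-25)},\fsl_4(\bH))$.
\item[(ST$'$)] Split type with $r=2$: $(\so_{2,p+q}(\R),\so_{1,p}(\R)\oplus\so_{1,q}(\R))$ with $p,q\ge2$.
\item[(NST)] Non-split type: $(\su_{2s,2s}(\C),\mathfrak u_{s,s}(\bH))$, $(\fsp_{4s}(\R),\fsp_{2s}(\C))$, and $(\so_{2,n}(\R),\so_{1,n}(\R))$ with $n\ge3$.
\end{itemize}
In case (ST$'$) the Euler elements are matrices of rank two, so $h_j$ lies in one of the two ideals of $\fh_j$, say in $\so_{1,q}(\R)$. We write $\fh_*$ for the ideal of $\fh$ obtained by omitting $\so_{1,p}(\R)$ from each such summand. Then $h\in\fh_*$, and $\fh_*=\fh$ if (ST$'$) does not occur.

Fix a $\tau$-invariant Cartan decomposition $\g=\fk\oplus\fp$. Each simple ideal contains a unique element $z_i\in C_\g$ which is central in $\fk$ and for which $\ad z_i$ has the spectrum $\{0,\pm \sqrt{-1}\}$. The sum $z$ of these elements satisfies $\tau(z)=-z$. We call $U$ {\it positive} if all $z_i$ lie in $C_U$. This means that $C_U$ contains the minimal invariant cone, so it holds whenever $U$ is $C_\g$-positive, i.e., $C_\g\subseteq C_U$.

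We use the following result of Neeb and \'Olafsson. It combines \cite[Cor.~2.10, Thm.~7.2, Cor.~7.3]{NO23} with \cite[Lemma~2.11]{NO21}.

\begin{thm}\label{thm:NO}
Let $U$ be a positive antiunitary representation with discrete kernel, and let $\sE\subseteq\cH^{-\infty}$ be an $H$-invariant generating real subspace. Suppose that, for each $\eta\in\sE$, the map $t\mapsto U^{-\infty}(\exp th)\eta$ has a weak-$*$ continuous extension to the strip $0\le\operatorname{Im}t\le\pi$, holomorphic in the interior, with the value $J\eta$ at $\pi i$. Then $\sH^M_\sE$ satisfies {\rm(Iso), (Cov), (RS)} and {\rm(BW)}.
\end{thm}

\subsection{Rank and phase}\label{subsec:2.2}

Let $\fp^\pm\subseteq\g_\C$ be the $\pm i$-eigenspaces of $\ad z$. They are exchanged by $\tau$. A positive representation is a direct integral of positive irreducible ones, and these are the unitary highest weight representations (\cite{Ne00}). The $\fk$-finite vectors of such a representation $\rho$ form a simple $\g_\C$-module
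\[ X=\bigoplus_{n\ge0}X_n,\qquad X_n=S^n(\fp^+)X_0,\]
where the $X_n$ are the finite-dimensional eigenspaces of $z$. The associated variety of the annihilator of $X$ is the closure of a nilpotent orbit $\bO(\rho)\subseteq\g_\C^*\cong\g_\C$.

Assume now that $\g$ is simple of real rank $r$. Let $\gamma_1,\dots,\gamma_r$ be strongly orthogonal long roots of $\fp^+$, with $\fsl_2$-triples $(e_j,\check\gamma_j,f_j)$ satisfying $f_j=\overline{e_j}$. Put
\[ \check\gamma:=\check\gamma_r,\qquad x_k:=f_1+\dots+f_k,\qquad \cV_k:=\overline{\Inn(\fk_\C)x_k}\subseteq\fp^-,\qquad \bO_k:=\Inn(\g_\C)x_k .\]
The Killing form identifies $\cP:=S(\fp^+)$ with $\C[\fp^-]$. Let $I_k\subseteq\cP$ be the prime ideal of $\cV_k$, so that $I_r=0$. Let $N(\lambda)\cong\cP$ be the module induced from the character of $\fk_\C+\fp^-$ with $\check\gamma\mapsto\lambda$. The following facts are known.
\begin{itemize}
\item[(H1)] There is an integer $k=:\rk\rho\in\{0,\dots,r\}$ such that every non-zero element of $X$ has the annihilator $I_k$ in $\cP$ (\cite[Lemma~2.4, Thm.~5.16]{Jo92}).
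\item[(H2)] For this $k$ we have $\bO(\rho)=\bO_k$. Moreover, $\dim\bO_k=2\dim\cV_k$, so the orbits $\bO_0,\dots,\bO_r$ are distinct (\cite{BB85,Jo92}).
\item[(H3)] For $0\le k<r$ there are numbers $\lambda_k$, proportional to $k$, such that $I_k$ is a submodule of $N(\lambda_k)$ and the {\it Wallach module} $Y_k:=N(\lambda_k)/I_k$ is simple and unitary. The ideal $I_k$ is generated by its lowest homogeneous component $P_{k+1}$, which has degree $k+1$. For $\lambda>\lambda_{r-1}$, the module $N(\lambda)$ is simple and unitary (\cite{Wa79,FK94,Jo92}).
\end{itemize}
On $\fp^+$ the element $\check\gamma$ has eigenvalues in $\{0,1,2\}$. So its eigenvalues on $X$ lie in a single class $\nu(\rho)\in\R/\Z$.

\begin{defn}
We return to semisimple $\g$. On the simply connected covering group, a positive irreducible representation is a tensor product over the summands $\g_j$. We call it {\it compatible} if
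\begin{itemize}
\item each factor belonging to a summand of type (NST) has even rank, and
\item each factor $\rho_1\boxtimes\overline{\rho_2}$ belonging to a summand of type (GT) satisfies $\rk\rho_1=\rk\rho_2$ and $\nu(\rho_1)=\nu(\rho_2)$.
\end{itemize}
In the second case, the component of $z$ has the form $(z',-z')$, and both $\rho_1$ and $\rho_2$ are positive with respect to $z'$.
\end{defn}

\subsection{Analytic vectors and automatic continuity}

For a unitary representation $U$ of any Lie group, a norm on $\g_\C$ and $v\in\cH^\infty$, put
\[ p_n(v):=\sup_{|y_1|,\dots,|y_n|\le1}\|\dd U(y_1\cdots y_n)v\|,\qquad \|v\|_t:=\sum_{n\ge0}\frac{t^n}{n!}\,p_n(v).\]
The space $\cH^\omega_a:=\{v\in\cH^\infty:\|v\|_t<\infty\text{ for all }t<a\}$ is $\g$-invariant. For $v\in\cH^\omega_a$ and $y\in\g$ with $|y|<a$, the vector $U(\exp y)v$ is given by the exponential series (\cite{Nel59}).

Part (b) of the next lemma is a version of the automatic continuity theorem of \cite{BD88}. We give a direct proof which allows an infinite center.

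\begin{lem}\label{lem:est}
{\rm(a)} There is an $a>0$ such that $X\subseteq\cH^\omega_a$ for all positive irreducible representations $\rho$.

\nin{\rm(b)} Every $\fh$-finite antilinear functional on $X$ extends to an $\fh$-finite distribution vector.
\end{lem}

\begin{proof}
Let $(u_i)$ be an orthonormal basis of $\fp^+$, so that $(\tau u_i)$ and $(\overline{u_i})$ are orthonormal bases of $\fp^-$. Let $(y_i)$ be an orthonormal basis of $\fk$. We omit $\dd\rho$ from the notation and put
\[ A_+:=\sum_i u_i^*u_i,\qquad A_-:=\sum_i(\tau u_i)^*(\tau u_i),\qquad A_0:=\sum_i y_i^*y_i .\]
These operators preserve each $X_n$. The Casimir element shows that $A_++A_--A_0$ is a scalar. Moreover, $A_+-A_-=\sum_i[u_i,\overline{u_i}]\in\fk_\C$. As $X_n$ is a quotient of $(\fp^+)^{\otimes n}\otimes X_0$, each $y\in\fk_\C$ acts on $X_n$ with norm at most $(cn+c_\rho)|y|$, where $c$ does not depend on $\rho$. Finally, $-iz$ acts on $X_n$ by $n$ plus a constant. So there are $c_1,c_2>0$, independent of $\rho$, such that for large $n$
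\begin{equation}\label{eq:cas}
c_1n^2\le A_0,A_+,A_-\le c_2n^2\quad\text{ and }\quad\|A_+-A_-\|=O(n)\qquad\text{on }X_n.
\end{equation}

\nin(a) By \eqref{eq:cas}, each $y\in\g_\C$ maps $X_0+\dots+X_n$ to $X_0+\dots+X_{n+1}$ with norm at most $c_3(n+c'_\rho)|y|$, where $c_3$ does not depend on $\rho$. So we may take $a=1/c_3$.

\nin(b) We identify antilinear functionals on $X$ with elements of $\prod_nX_n$, and we collect a basis of a finite-dimensional $\fh$-invariant space of functionals in a column $\eta=(\eta_n)_n$. As $u_i+\tau u_i\in\fh_\C$, there are matrices $B_i$ with
\[ (\tau u_i)\eta_{n+1}=-u_i\eta_{n-1}+B_i\eta_n .\]
Put $b_n:=\la\eta_n,A_-\eta_n\ra^{1/2}$. Taking the $\ell^2$-norm over $i$ and using \eqref{eq:cas}, we get for large $n$
\[ b_{n+1}\le\Big(1+\frac{c_4}{n}\Big)b_{n-1}+\frac{c_4}{n}\,b_n .\]
Hence $b_n$ and $\|\eta_n\|$ grow at most polynomially. So $\eta$ is continuous for the graph norm of a power of $z$, and therefore on $\cH^\infty$. The extension is $\fh$-finite because $X$ is dense in $\cH^\infty$.
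\end{proof}

\section{Continuation to the compact dual group}\label{sec:3}

In this section $G$ is {\it any} connected Lie group. We fix a simple subalgebra $\fl\subseteq\g$ whose restricted root system is of type $C_s$, $s\ge1$, where $C_1=A_1$. We also fix an Euler element $h$ of $\fl$. Examples are the Lorentz algebras and the algebras $\fh_j$ of type (GT) and (NST).

Choose a Cartan decomposition $\fl=\fl_\fk\oplus\fl_\fp$ and a maximal abelian subspace $\fc\subseteq\fl_\fp$ containing $h$. Let $L_\C$ be the simply connected group with Lie algebra $\fl_\C$. Let $L$, $L_u$ and $K$ be its integral subgroups with Lie algebras $\fl$, $\fl_u=\fl_\fk+i\fl_\fp$ and $\fl_\fk$. Then $K$ and $L_u$ are compact, and $L_u$ is simply connected. We use an $\Ad(K)$-invariant euclidean norm on $\g$ and its hermitian extension to $\g_\C$.

Identify $\fc$ with $\R^s$ so that the roots are $\pm2x_i$ and $\pm x_i\pm x_j$. Then the orbit of $h$ under the Weyl group $\cW$ is $\{\frac12(\pm1,\dots,\pm1)\}$. The key point is that the fundamental alcove lies in the convex hull of $\pi\cW h$:
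\begin{equation}\label{eq:alcove}
\cA:=\{x\in\fc:\tfrac\pi2>x_1>\dots>x_s>0\}\ \subseteq\ Q:=[-\tfrac\pi2,\tfrac\pi2]^s=\conv(\pi\cW h).
\end{equation}

We recall the polar decomposition of the simply connected group $L_u$ (\cite[Ch.~VII, \S\S3, 8]{He78}). Put $m(k,\zeta,k'):=k\exp(\zeta)k'$ and $Z:=Z_K(\fc)$. Then $m(K\times i\overline\cA\times K)=L_u$, and $m$ induces a diffeomorphism of $(K\times_ZK)\times i\cA$ onto an open subset $L_u'$. The complement $\Sigma:=L_u\setminus L_u'$ is a finite union of smooth images of manifolds of dimension at most $\dim L_u-2$. Indeed, on a proper face of $\overline\cA$, both the dimension of the face and that of the $K\times K$-orbits drop.

\begin{thm}[Continuation Theorem]\label{thm:cont}
For every $a>0$ there is an $\eps>0$ with the following property. Let $(U,\cH)$ be a unitary representation of $G$ whose restriction to $\fl$ integrates to a representation of $L$, also denoted $U$. Let $\xi\in\cH$ and $y\in\g$ with $|y|<\eps$, and suppose that
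\begin{equation}\label{eq:hyp}
\xi_k:=U(\exp y)U(k)^{-1}\xi\in\cD(\Delta^{1/2})\ \text{ for }k\in K,\qquad \sup_{k\in K}\|\Delta^{1/2}\xi_k\|<\infty .
\end{equation}
Then there is a linear map $\cH^\omega_a\to C^\infty(L_u)$, $v\mapsto\Phi_v$, which intertwines $\dd U|_{\fl_\C}$ with the action by left invariant vector fields and satisfies $\Phi_v(e)=\la\xi,v\ra$. In particular, there are $\fl$-finite linear functionals $\eta_\sigma$ on $\cH^\omega_a$ with
\begin{equation}\label{eq:exp}
\la\xi,v\ra=\sum_{\sigma\in\widehat{L_u}}\eta_\sigma(v)\qquad\text{for }v\in\cH^\omega_a .
\end{equation}
\end{thm}

\begin{proof}
Let $B_t\subseteq\fc$ denote the open ball of radius $t$, and put
\[ \delta:=a/3,\qquad \omega_1:=[0,\pi]h+B_\delta,\qquad \omega:=\bigcup_{w\in\cW}w\omega_1 .\]
By \eqref{eq:alcove}, Lemma~\ref{lem:tube} applies to $\omega$ and $Q$. It provides a radius $R$ and a convex neighborhood $\cN\subseteq\fc_\C$ of $iQ$. We choose $\eps$ so small that
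\begin{equation}\label{eq:eps}
|e^{-\ad\zeta}y|\le\delta\qquad\text{for }|y|<\eps,\ \zeta\in B_R+i\omega .
\end{equation}
For $v\in\cH^\omega_a$ we consider the function
\[ f_v(k,x,k'):=\la\xi,U(k\exp(x)k')v\ra,\qquad k,k'\in K,\ x\in\fc .\]

\nin{\bf Step 1: Extension in the direction of $h$.} Write $U(\exp x)=\int_{\fc^*}e^{i\lambda(x)}\,dP(\lambda)$ for $x\in\fc$, so that $\Delta=\int e^{-2\pi\lambda(h)}\,dP(\lambda)$. By \eqref{eq:hyp}, there is a constant $c$ with $\|\Delta^{t/2\pi}\xi_k\|\le c$ for $0\le t\le\pi$ and $k\in K$. For these $t$, for $u\in B_\delta$ and for $v'\in\cH^\omega_a$, the Cauchy--Schwarz inequality gives
\[ \int_{\fc^*} e^{-\lambda(th+u)}\,d|\la\xi_k,P(\lambda)v'\ra|\le\|\Delta^{t/2\pi}\xi_k\|\,\|e^{i\partial U(u)}v'\|\le c\|v'\|_\delta .\]
Therefore $\beta_k(\zeta,v'):=\int e^{i\lambda(\zeta)}\,d\la\xi_k,P(\lambda)v'\ra$ is holomorphic in $\zeta\in\fc+i\omega_1$, linear in $v'$, and bounded by $c\|v'\|_\delta$. For $x\in B_R$ we have
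\begin{align*}
f_v(k,x,k')&=\big\la\xi_k,\,U(\exp x)\,U(\exp(e^{-\ad x}y))\,U(k')v\big\ra\\
&=\sum_{j\ge0}\frac1{j!}\,\beta_k\big(x,\dd U(e^{-\ad x}y)^jU(k')v\big).
\end{align*}
Each term extends holomorphically to $B_R+i\omega_1$. The seminorms $p_n$ are $K$-invariant. So \eqref{eq:eps} shows that, on this set, the series is dominated by
\[ c\sum_{j,n\ge0}\frac{\delta^{j+n}}{j!\,n!}\,p_{j+n}(v)=c\|v\|_{2\delta}.\]
Hence $f_v(k,\cdot,k')$ extends holomorphically to $B_R+i\omega_1$, with the bound $c\|v\|_{2\delta}$.

\nin{\bf Step 2: Extension to the cube.} If $n\in K$ represents $w\in\cW$, then $f_v(k,wx,k')=f_v(kn,x,n^{-1}k')$. So Step~1 also gives extensions to the sets $B_R+iw\omega_1$. Their pairwise intersections are convex and contain $B_R$, so the extensions combine to one on $B_R+i\omega$. By Lemma~\ref{lem:tube}, the germ of $f_v(k,\cdot,k')$ at $0$ extends holomorphically to $\cN$, with the same bound. By Vitali's Theorem, the resulting function $f_v$ on $K\times\cN\times K$ is continuous.

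\nin{\bf Step 3: The differential equation.} Fix a basis $(b_i)$ of $\fl$ and write $m^{-1}dm=\sum_i\vartheta_ib_i$ on $K\times\cN\times K$. The coefficients of the $1$-forms $\vartheta_i$ are holomorphic in $\zeta$. We claim that
\begin{equation}\label{eq:ode}
df_v=\sum_if_{\dd U(b_i)v}\,\vartheta_i,\qquad f_v(kn,\zeta,k')=f_v(k,\zeta,nk')\quad\text{for }n\in Z .
\end{equation}
Both relations hold for real $\zeta$ near $0$. The second relation and the $\zeta$-component of the first one persist by the Identity Theorem. For the other components, integrate along one-parameter curves in $k$ or $k'$. Both sides of the integrated identities are holomorphic in $\zeta$, so they hold on $\cN$. As the integrands are continuous, $f_v$ is $C^1$ and \eqref{eq:ode} follows.

\nin{\bf Step 4: Descent to $L_u$.} By \eqref{eq:alcove} and \eqref{eq:ode}, the formula
\[ \Phi_v(k\exp(ix)k'):=f_v(k,ix,k'),\qquad x\in\cA,\]
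defines a bounded $C^1$-function on $L_u'$. Its derivative along the left invariant vector field of $b\in\fl_u$ is $\Phi_{\dd U(b)v}$. For dimension reasons, $\Sigma\exp(\R b)$ is a null set. For $g$ outside this set, the curve $g\exp(\R b)$ stays in $L_u'$, and so
\[ \Phi_v(g\exp tb)-\Phi_v(g)=\int_0^t\Phi_{\dd U(b)v}(g\exp t'b)\,dt' .\]
Thus $\Phi_v\in L^2(L_u)$ lies in the domain of the generator of $b$ in the right regular representation, and this generator maps it to $\Phi_{\dd U(b)v}$. By iteration, $\Phi_v$ is a smooth vector, hence extends to a smooth function on $L_u$. Letting $x\to0$ in $\cA$, we get $\Phi_v(e)=\la\xi,v\ra$.

Finally, put $\eta_\sigma(v):=\dim\sigma\int_{L_u}\Phi_v\overline{\chi_\sigma}$, where $\chi_\sigma$ is the character of $\sigma$. These functionals are $\fl$-finite, and \eqref{eq:exp} is the Fourier series of the smooth function $\Phi_v$ at $e$.
\end{proof}

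\section{The obstruction to localization}\label{sec:4}

We return to the setting of Section~\ref{sec:2} and show that vectors localized in a small region have no component in incompatible representations.

We use the following result (\cite[Thm.~A]{GS21}, extending \cite[Thm.~8.4]{Vo91}). Suppose that a simple $\g_\C$-module has a non-zero $\fh$-finite functional, where $\fh_\C$ is a spherical subalgebra, for instance a symmetric one. Then the nilpotent orbit of the module meets $\fh_\C^\perp$.

\begin{lem}\label{lem:orbit}
Let $(\g,\tau)$ be irreducible and let $\rho$ be positive and irreducible with $\bO(\rho)\cap\fq_\C\ne\emptyset$. Then $\rk\rho_1=\rk\rho_2$ in case {\rm(GT)}, and $\rk\rho$ is even in case {\rm(NST)}.
\end{lem}

\begin{proof}
In case (GT), we have $\bO(\rho)=\bO_{\rk\rho_1}\times\bO_{\rk\rho_2}$ and $\fq_\C=\{(x,-x):x\in\g'_\C\}$. Nilpotent orbits are stable under $-1$, so the assertion follows from (H2).

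For $\g_\C=\fsl_{4s}(\C)$ and $\g_\C=\fsp_{4s}(\C)$, the orbit $\bO_k$ consists of matrices of rank $k$. In the first case, $\fq_\C$ consists of matrices $x$ which are selfadjoint for a symplectic form $\Omega$. Then $\Omega(x\,\cdot,\cdot)$ is alternating, so $x$ has even rank. In the second case, $\fh_\C=\fsp_{2s}(\C)\oplus\fsp_{2s}(\C)$, and an element of $\fq_\C$ consists of two off-diagonal blocks which are adjoint up to sign. Its rank is again even.

For $\g_\C=\so_{n+2}(\C)$, we have $r=2$, and the elements of $\bO_1$ have square zero. A non-zero element of $\fq_\C$ has the form $e\wedge u$, with $e$ anisotropic and $0\ne u\perp e$. Its square is non-zero.
\end{proof}

Every net with (Iso), (Cov) and (BW) satisfies
\begin{equation}\label{eq:max}
\sH(\cO)\subseteq\sH^{\max}(\cO):=\{\xi\in\cH: U(g)\xi\in\sV\text{ whenever }g\cO\subseteq W\}.
\end{equation}

\begin{thm}\label{thm:nogo}
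There is an open neighborhood $\cO_0$ of $o$ with the following property. Let $U$ be a positive antiunitary representation, $U|_G=\int^\oplus\rho_t\,d\mu(t)$ a decomposition into irreducible representations, and $\xi=(\xi_t)\in\sH^{\max}(\cO_0)$. Then $\rho_t$ is compatible for almost every $t$ with $\xi_t\ne0$.
\end{thm}

\begin{proof}
We pull back the action on $M$ and all representations to the simply connected group $\widetilde G=\prod_jG_j$. For each summand of type (GT) or (NST), we apply Theorem~\ref{thm:cont} to $G_j$, $\fl=\fh_j$ and $h_j$, with the number $a$ from Lemma~\ref{lem:est}(a). This yields numbers $\eps_j>0$. Choose $y=\sum_jy_j\in C_+^0+C_-^0$ with $|y_j|<\eps_j$ for these $j$. Then $\exp(y).o\in W$.

Let $K_0\subseteq\widetilde G$ be the integral subgroup for the sum of the corresponding subalgebras $\fl_\fk$. It fixes $o$, and $\Ad(K_0)$ is compact. So $o$ has a $K_0$-invariant open neighborhood $\cO_0\subseteq\exp(-y)W$, and then
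\[ \exp(y)K_0\subseteq\Gamma:=\{g\in\widetilde G:g\cO_0\subseteq W\}.\]

Put $\xi':=J\xi$. For $g\in\Gamma$, the relation $U(g)\xi\in\sV$ means that $\Delta^{1/2}U(g)\xi=U(\tau_h(g))\xi'$. We disintegrate this identity for $g$ in a countable dense subset of $\Gamma$. As the operators $\Delta_t^{1/2}$ are closed, we obtain for almost every $t$
\begin{equation}\label{eq:fiber}
\Delta_t^{1/2}\rho_t(g)\xi_t=\rho_t(\tau_h(g))\xi'_t\qquad\text{for all }g\in\Gamma .
\end{equation}
Fix such a $t$, with $\rho_t$ positive and $\xi_t\ne0$, and drop it from the notation. Then also $\xi'\ne0$. Let $\g_j$ be of type (GT) or (NST), and let $\rho^{(j)}$ be the corresponding factor of $\rho$.

\nin{\bf Step 1: $\rho^{(j)}|_{\fh_j}$ integrates to $L$.} In case (NST), the group $L$ is ${\rm U}_{s,s}(\bH)$, ${\rm Sp}_{2s}(\C)$ or ${\rm Spin}_{1,n}(\R)_e$. It is simply connected, so there is nothing to show.

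In case (GT), all Euler elements of $\fh_j\cong\g'$ are conjugate (\cite[Prop.~2.7]{NO23}). So we may choose the data of Subsection~\ref{subsec:2.2} in such a way that $h_j=\frac12\sum_i(e_i+f_i)$. We regard $i\check\gamma$ as an element of $\fh_j$ and put $g_0:=\exp(\pi i\check\gamma)$. A computation in $\fsl_2$ shows that $\Ad(g_0)h=h$ and $\tau_h(g_0)=g_0^{-1}$. As $g_0$ normalizes $S$ and fixes $o$, we have $g_0\Gamma=\Gamma$. Comparing \eqref{eq:fiber} for $g$ and $g_0g$, we see that $\rho(g_0^2)$ fixes the non-zero vector $\rho(\tau_h(g))\xi'$. But $g_0^2$ acts by the scalar $e^{2\pi i(\nu(\rho_1)-\nu(\rho_2))}$. Hence $\nu(\rho_1)=\nu(\rho_2)$.

The kernel of the universal covering of $L$ is the image of the coroot lattice under $\exp(2\pi i\,\cdot)$. This lattice is generated by $\check\gamma$ and the compact coroots, and the latter have trivial image. So the kernel is generated by $g_0^2$, which acts trivially.

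\nin{\bf Step 2: The rank condition.} Write $\rho=\rho^{(j)}\boxtimes\rho'$, $\Delta=\Delta_j\otimes\Delta'$ and $y=y_j+y'$. Let $w$ be a vector in the space of $\rho'$ with bounded spectral support for $\log\Delta'$. Let $\xi^w$ be the contraction of $\xi$ with $\rho'(\exp(-y'))w$. Such vectors $w$ are dense, so we may assume that $\xi^w\ne0$.

For $k\in K_0\cap G_j$, the vector $\rho^{(j)}(\exp(y_j)k)\xi^w$ is the contraction of $\rho(\exp(y)k)\xi$ with $w$. It therefore lies in $\cD(\Delta_j^{1/2})$, and its image is the contraction of $\Delta^{1/2}\rho(\exp(y)k)\xi$ with $(\Delta')^{-1/2}w$. By \eqref{eq:fiber}, this image has norm at most $\|\xi'\|\,\|(\Delta')^{-1/2}w\|$.

So $\xi^w$ satisfies \eqref{eq:hyp}. The module $X$ of $\rho^{(j)}$ is dense and contained in $\cH^\omega_a$. By \eqref{eq:exp}, some $\eta_\sigma$ is non-zero on $X$. Hence $\bO(\rho^{(j)})$ meets $\fq_{j,\C}$ by \cite[Thm.~A]{GS21}, and Lemma~\ref{lem:orbit} applies.
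\end{proof}

\section{Finite-component fields}\label{sec:5}

In this section we construct $\fh_*$-finite distribution vectors in all compatible representations. We first reduce the problem to scalar modules and then treat these directly.

\subsection{Reduction to scalar modules}

The following proposition rests on (H1). For related results on $\g$-finite endomorphisms of unitary highest weight modules, see \cite{Jo92}.

\begin{prop}\label{prop:embed}
Let $\g$ be simple, and let $X$ be the module of a positive irreducible representation $\rho$ of rank $k$. Put $Y:=Y_k$ if $k<r$. If $k=r$, put $Y:=N(\lambda)$ for any sufficiently large $\lambda\in\nu(\rho)$. Then $X$ embeds into $Y\otimes F$ for a finite-dimensional $\g$-module $F$.
\end{prop}

\begin{proof}
The space $D:=\Hom_\cP(X,Y)$ consists of the $\fp^+$-invariants in the $\g$-module $\Hom_\C(X,Y)$. By (H1), $X$ is a non-zero finitely generated torsion-free module over the domain $\cP/I_k\cong Y$. Hence $D\ne0$. As a $\fk$-module, $D$ embeds into $X_0^*\otimes Y$, so it is a direct sum of finite-dimensional simple modules.

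\nin{\bf Step 1: All eigenvalues of $\check\gamma$ on $D$ lie in $\N_0$.} For $k=r$ and large $\lambda\in\nu(\rho)$, this holds even on $X_0^*\otimes Y$.

Let $k<r$, and let $\fm\subseteq\cP$ be the maximal ideal of $x_k$. The elements $\check\gamma$ and $e_r$ commute with $x_k$. So $\fm$ is $\check\gamma$-invariant, and the linear form $e_r$ on $\fp^-$ vanishes on $[\fk_\C,x_k]$. This is the tangent space of $\cV_k$ at the smooth point $x_k$. Hence there is a $P\in I_k$ with $dP(x_k)=e_r$. For a basis $(u_i)$ of $\fp^+$, we have in $\cU(\g_\C)$
\[ [f_r,P]=\sum_i\frac{\partial P}{\partial u_i}\,[f_r,u_i]+P'\qquad\text{with }P'\in\cP .\]
It follows that
\[ [f_r,P]\in-\check\gamma+P'(x_k)+\fm\,\cU(\g_\C).\]
As $P$ annihilates $X$, so does $[f_r,P]$. Therefore $\check\gamma$ acts on $X/\fm X$ by the scalar $P'(x_k)$, which does not depend on $X$. The case $X=Y_k$ shows that this scalar is $\lambda_k$.

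Since $\check\gamma$ is diagonalizable on $X$, its $\lambda_k$-eigenspace maps onto $X/\fm X$. By Nakayama's Lemma, this eigenspace generates the localization $X_\fm$. Now let $0\ne\phi\in D$ be an eigenvector of $\check\gamma$ with eigenvalue $n$. As $Y$ injects into $Y_\fm$, we have $\phi(v)\ne0$ for some $\lambda_k$-eigenvector $v\in X$. So $\lambda_k+n$ is an eigenvalue of $\check\gamma$ on $Y_k$. These eigenvalues lie in $\lambda_k+\N_0$, so $n\in\N_0$.

\nin{\bf Step 2: Finiteness.} Choose a positive system of roots containing those of $\fp^+$. It has exactly one non-compact simple root $\alpha$, and $\alpha$ is conjugate to $\gamma_r$ under the Weyl group of $\fk$. So Step~1 also holds for the coroot $\check\alpha$.

Let $\phi\in D$ be a highest weight vector for $\fk$, of weight $\mu$. It is also one for $\g$. Put $n:=\mu(\check\alpha)\in\N_0$, and let $f_\beta$ denote a root vector for $-\beta$. Then $f_\alpha^{n+1}\phi$ is annihilated by all simple root vectors, so it lies in $D$. Its $\check\alpha$-eigenvalue is $-n-2$, so it vanishes. For the compact simple roots $\beta$, we have $f_\beta^{\mu(\check\beta)+1}\phi=0$ because $\phi$ is $\fk$-finite. These are the defining relations of the finite-dimensional module of highest weight $\mu$. Hence $\cU(\g_\C)\phi$ is finite-dimensional.

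Let $F$ be its dual. Evaluation gives a non-zero homomorphism $X\to Y\otimes F$, which is injective because $X$ is simple.
\end{proof}

\subsection{Functionals on scalar modules}

\begin{prop}\label{prop:scalar}
Let $\g$ be simple.
\begin{itemize}
\item[\rm(a)] Every $N(\lambda)$ carries a non-zero $\fh$-invariant functional.
\item[\rm(b)] So does $Y_k$ if $k<r$ is even.
\item[\rm(c)] In case {\rm(ST)}, so does $Y_k$ for every $k<r$.
\item[\rm(d)] In case {\rm(CT)}, every $Y_k$ carries a non-zero $\fh$-eigenfunctional.
\end{itemize}
\end{prop}

\begin{proof}
(a) We have $\g_\C=\fh_\C+(\fk_\C+\fp^-)$, and the two summands intersect in $(\fh\cap\fk)_\C$. As $z\in\fq$, the inducing character vanishes on this intersection. So $N(\lambda)\cong\cU(\fh_\C)/\cU(\fh_\C)(\fh\cap\fk)$ as an $\fh$-module. It has an invariant functional $\eta$ with $\eta(1)=1$.

\nin(b) Let $\lambda=\lambda_k$. The lowest component $P_{k+1}$ of the submodule $I_k$ is stable under $\fk_\C+\fp^-$. Hence $I_k=\cU(\fh_\C)P_{k+1}$, and $\eta$ factors through $Y_k$ as soon as it vanishes on $P_{k+1}$. For $u\in\fp^+$ and $v\in N(\lambda)$, we have $\eta(uv)=-\eta((\tau u)v)$. By induction, $\eta$ vanishes in all odd degrees. This proves (b).

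\nin(c) We first show that $\eta$ factors through $Y_1$. It suffices to see that $P_2$ has no $\fh\cap\fk$-invariants.
\begin{itemize}
\item For $\su_{r,r}(\C)$, it is the module $\Lambda^2\C^r\otimes\Lambda^2\C^r$ of $\so_r\oplus\so_r$, which has none for $r\ge3$.
\item For $\so^*(4r)$, it is the module $\Lambda^4\C^{2r}$ of $\so_{2r}$, which has none for $r\ge3$.
\item For $\mathfrak e_{7(-25)}$, it is dual to the $27$-dimensional module $\fp^+\cong(\fh\cap\fp)_\C$, which has none because $\fh$ is simple.
\end{itemize}
The vector $1^{\otimes k}$ generates a copy of $Y_k$ in the unitary module $Y_1^{\otimes k}$, and $\eta^{\otimes k}$ does not vanish on it.

\nin(d) Here $\fh=\g_0(h')$ with $h'\in\fp$. Put $\fn:=\g_1(h')_\C$. The projection along $\fk$ maps $\g_1(h')$ isomorphically onto $\fq\cap\fp$, and the latter projects onto a real form of $\fp^+$. Hence $\g_\C=\fn\oplus\fk_\C\oplus\fp^-$. It follows that $Y_k\cong S(\fn)/I$, where $I$ is the annihilator of $Y_k$ in the commutative algebra $S(\fn)$. This proper ideal is stable under $\ad h'$. It is therefore homogeneous, and so contained in $\fn S(\fn)$. Thus $Y_k/\fn Y_k$ is a one-dimensional $\fh$-module.
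\end{proof}

\subsection{The general case}

\begin{thm}\label{thm:fields}
There is a countable family $\cF$ of finite-dimensional $\fh_*$-modules such that, for every compatible representation $(\rho,\cH)$, we have $\Hom_{\fh_*}(F,\cH^{-\infty})\ne0$ for some $F\in\cF$.
\end{thm}

\begin{proof}
Tensor products of distribution vectors are distribution vectors, so we may assume that $(\g,\tau)$ is irreducible. In case (ST$'$), the ideal $\fh_*=\so_{1,q}(\R)$ centralizes an Euler element $h'\in\so_{1,p}(\R)\cap\fp$. Replacing $\tau$ by $\tau_{h'}$ reduces this case to (CT). So we may assume that $\fh_*=\fh$.

We claim that $X$ embeds into $Y\otimes F$, where $F$ is a finite-dimensional $\g$-module, and $Y$ is a simple module with a non-zero $\fh$-eigenfunctional $\eta$ whose character lies in a fixed finite set. For simple $\g$, this follows from Propositions~\ref{prop:embed} and~\ref{prop:scalar}. In case (GT), compatibility allows us to use the same scalar module $Y'$ for $\rho_1$ and $\rho_2$ in Proposition~\ref{prop:embed}. We then take $Y=Y'\boxtimes\overline{Y'}$, and for $\eta$ the scalar product.

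The finite-dimensional space $\eta\otimes F^*$ of functionals on $Y\otimes F$ is $\fh$-invariant. It generates the $\g$-module $(\cU(\g_\C)\eta)\otimes F^*$, which separates points because $Y$ is simple. So $\eta\otimes F^*$ does not vanish on the submodule $X$. By Lemma~\ref{lem:est}(b), the complex conjugates of the restrictions to $X$ are distribution vectors. Only countably many $\fh$-modules $\eta\otimes F^*$ occur.
\end{proof}

\section{The Localization Theorem}\label{sec:6}

We can now prove the first main result, in the setting of Subsection~\ref{subsec:2.1}.

\begin{thm}[Localization Theorem]\label{thm:main}
For an antiunitary representation $(U,\cH)$ of $G_{\tau_h}$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] There is a real subspace $\sE\subseteq\cH^{-\infty}$ with $\sH^M_\sE(W)=\sV$.
\item[\rm(b)] There is a net on $M$ satisfying {\rm(Iso), (Cov), (RS)} and {\rm(BW)}.
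\item[\rm(c)] $U|_G$ is a direct integral of compatible representations.
\item[\rm(d)] $U$ is positive, and the space $\cH^{-\infty}_{\rm fin}$ of $\fh_*$-finite distribution vectors is generating.
\end{itemize}
In this case, {\rm(a)} and {\rm(b)} hold for the net $\sH^M_\sE$ defined by
\begin{equation}\label{eq:E}
\sE:=\{\eta\in\cH^{-\infty}_{\rm fin}: e^{\pi i\,\dd U^{-\infty}(h)}\eta=J\eta\}.
\end{equation}
\end{thm}

\begin{proof}
(a) or (b) $\Rightarrow$ (c): In both cases we have a net $\sH$ with (Iso), (Cov) and (BW), for which $U(G)\sH(\cO)$ is total whenever $\cO\ne\emptyset$. In case (a), this follows from the totality of $\sV$ by a partition of unity.

From $SW\subseteq W$ we get $U(g)\sV\subseteq\sV$ for $g\in\overline S$, and in particular for $g\in\exp(C_+)$. The converse of Borchers' Theorem (\cite[Thm.~3.2]{BGL02}) asserts that an element $x\in\g_1(h)$ with $U(\exp\R_+x)\sV\subseteq\sV$ lies in $C_U$. Thus $C_+\subseteq C_U$. So the pointed invariant cone $C_U\cap C_\g$ meets each simple ideal non-trivially. Averaging over $\Inn_\g(\fk)$ shows that it contains every $z_i$, i.e., $U$ is positive.

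Decompose $U|_G=\int^\oplus\rho_t\,d\mu(t)$, and let $\cO_0$ be as in Theorem~\ref{thm:nogo}. Choose a dense sequence $(\xi^{(n)})$ in $\sH(\cO_0)$. As it generates $\cH$ under $G$, for almost every $t$ some $\xi^{(n)}_t$ is non-zero. By \eqref{eq:max} and Theorem~\ref{thm:nogo}, almost every $\rho_t$ is compatible.

\nin(c) $\Rightarrow$ (d): Positivity is clear. Consider the orthogonal complement of the subrepresentation generated by $\cH^{-\infty}_{\rm fin}$. As $G$ is of type I, it is again a direct integral of compatible representations. So it suffices to show that every non-zero unitary representation $U=\int^\oplus\rho_t\,d\mu(t)$ of this kind has $\cH^{-\infty}_{\rm fin}\ne0$.

Let $D$ be the closure of $1-\sum_i\dd U(y_i)^2$, where $(y_i)$ is a basis of $\g$. By Nelson's estimates (\cite{Nel59}), we have $\cH^{-\infty}=\bigcup_nD^n\cH$, and the operators $D^{-n-1}\dd U(x)D^n$ are bounded. Let $F\in\cF$ and $w\in\Hom(F,\cH)$. The map $D^nw$ intertwines $\fh_*$ if and only if
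\[ D^{-n-1}\dd U(x)D^nw-D^{-1}w\circ x=0\]
for all $x$ in a basis of $\fh_*$. These $w$ form the kernel of a bounded decomposable operator, and this kernel is the direct integral of the kernels in the fibers. By Theorem~\ref{thm:fields}, for one of the countably many pairs $(F,n)$, the fiber kernels are non-zero on a set of positive measure. Hence $\cH^{-\infty}_{\rm fin}\ne0$.

\nin(d) $\Rightarrow$ (a) and (b): The space $\cH^{-\infty}_{\rm fin}$ is $J$-invariant, and $A:=\dd U^{-\infty}(h)$ is locally finite on it because $h\in\fh_*$. So $T:=Je^{\pi iA}$ is defined on this space. As $J$ is antilinear and commutes with $A$, we have $T^2=1$. The space $\sE$ in \eqref{eq:E} is $\Fix(T)$. Thus $\sE+i\sE=\cH^{-\infty}_{\rm fin}$, and $\sE$ is generating.

Both $J$ and $e^{\pi iA}$ implement $\tau_h$ on $\fh_*$. So $T$ commutes with $\fh_*$, and by local finiteness with $\exp\fh_*$. The complementary ideal of $\fh$ centralizes $\fh_*$ and is fixed by $\tau_h$, so its exponentials commute with $T$ as well. Since $H$ is connected, $\sE$ is $H$-invariant. For $\eta\in\sE$, the orbit map extends to the entire function $t\mapsto e^{tA}\eta$, with the value $J\eta$ at $\pi i$. If $\ker U$ is discrete, Theorem~\ref{thm:NO} now gives (a) and (b).

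In general, let $\rho_0$ be a compatible scalar holomorphic discrete series representation of $\Ad(G)$. Then $U_0:=\rho_0\oplus(\overline{\rho_0}\circ\tau_h)$ is an antiunitary representation with discrete kernel. It satisfies (c), and hence (d). We apply the preceding argument to $U\oplus U_0$. The space $\sE$, its net and $\sV$ all split according to this sum, so the conclusion passes to $U$.
\end{proof}

\begin{rem}\label{rem:orbit}
(a) The rank conditions are equivalent to $\bO(\rho)\cap\fq_\C\ne\emptyset$. One implication is Lemma~\ref{lem:orbit}. The other one follows by applying Theorem~\ref{thm:fields} and \cite[Thm.~A]{GS21} to a compatible representation with the given ranks, except in case (ST$'$). There $\fq_\C$ contains $u\wedge u'$ for $u\in\C^{p+1}$ and $u'\in\C^{q+1}$. For non-zero vectors with $u$ isotropic, this element lies in $\bO_1$ if $u'$ is isotropic, and in $\bO_2$ otherwise.

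\nin(b) Suppose that (ST$'$) does not occur, and that $U$ is irreducible and localizable. Then any non-zero finite-dimensional $\fh$-invariant subspace of \eqref{eq:E} generates a non-zero subrepresentation of $G_{\tau_h}$, and hence all of $\cH$. So the existence of any net implies the existence of one generated by a field with finitely many components.

\nin(c) Let $H$ be disconnected, with $H=H_eH^h$ for $H^h=H\cap G^h$. By \cite[Thm.~3.2]{NO23}, this is automatic if only (GT) and (NST) occur. Then (a) and (b) in the theorem are equivalent to (c) together with the condition that $U(H^h)$ commutes with $J$. This condition is necessary because $H^h$ preserves $W$, and hence $\sV$. It is sufficient because it makes $\sE$ invariant under $H$, and connectedness was used nowhere else.
\end{rem}

\begin{cor}\label{cor:vn}
Let $U$ be an antiunitary representation, and let $(\cM(\cO))_{\cO\subseteq M}$ be an isotone $U$-covariant net of von Neumann algebras. Let $\Omega$ be a $G$-invariant vector which is cyclic for $\cM(\cO)$ whenever $\cO\ne\emptyset$, and separating for $\cM(W)$ with modular objects $(\Delta,J)$. Then $U|_G$ is a direct integral of compatible representations. Conversely, every antiunitary representation with this property is the one-particle representation of such a net.
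\end{cor}

\begin{proof}
The closures of the spaces $\{A\Omega:A=A^*\in\cM(\cO)\}$ form a net as in Theorem~\ref{thm:main}(b). The converse follows by bosonic second quantization of $\sH^M_\sE$ (cf.\ \cite{BGL02}).
\end{proof}

\section{Open problems}

Two cases of \cite[Problem~10.1]{NO23} are not covered by our results.

\begin{prob}
For Cayley and split type, there are isotropy groups with $H\ne H_eH^h$. Which further conditions do their additional components impose?
\end{prob}

\begin{prob}
Extend Theorem~\ref{thm:main} to groups which have compact factors or are not semisimple. Theorem~\ref{thm:cont} remains available for them, but Section~\ref{sec:5} uses the structure of hermitian simple Lie algebras.
\end{prob}

\section{Anti-de Sitter space}\label{sec:8}

In this section $\g=\so_{2,d-1}(\R)$, $\fh=\so_{1,d-1}(\R)$, and $h$ is a boost generator. So $M$ is $\AdS^d$ for $G={\rm SO}_{2,d-1}(\R)_e$, and it is the simply connected covering of $\AdS^d$ if $G$ is simply connected. This space is of Cayley type for $d=2$, of group type for $d=3$, and of non-split type for $d\ge4$.

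For $d=3$, the positive irreducible representations are labelled by two conformal weights $\ell_1,\ell_2\ge0$, where $2\ell_i$ is the lowest eigenvalue of $\check\gamma$ in $\rho_i$. For $d\ge4$, the representations of rank one are the {\it singletons}. They are the conformal extensions of massless representations on $(d-1)$-dimensional Minkowski space (see \cite{AL98} for a list). Theorem~\ref{thm:main} now reads as follows.

\begin{cor}
An antiunitary representation is localizable on $M$ if and only if it is positive and almost every irreducible constituent satisfies:
\begin{itemize}
\item for $d=2$: no condition;
\item for $d=3$: either $\ell_1=\ell_2=0$, or $\ell_1,\ell_2>0$ and $\ell_1-\ell_2\in\frac12\Z$;
\item for $d\ge4$: it is not a singleton.
\end{itemize}
\end{cor}

For $d\ge4$, all representations of rank two are therefore localizable. This includes those at the unitarity bound, which describe massless gauge fields of arbitrary spin. On the other hand, the vacuum representation of a net as in Corollary~\ref{cor:vn} contains no singleton. For $d=3$ it contains no non-trivial chiral representation, such as that of a current or a stress-energy tensor on the boundary.

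\begin{ex}[A counterexample to the conjecture]
Let $G={\rm SO}_{2,4}(\R)_e$ and $M=\AdS^5$. The Wallach module $Y_1$ describes the massless scalar particle in four dimensions. It integrates to a representation of $G$ with discrete kernel, which extends to $G_{\tau_h}$. Being of scalar type, it has the maximal invariant cone as its positive cone (\cite[\S X.4]{Ne00}), so it is $C_\g$-positive. As its rank is one, there is no real subspace $\sE\subseteq\cH^{-\infty}$ with $\sH^M_\sE(W)=\sV$. By Theorem~\ref{thm:nogo}, we even have $\sH^{\max}(\cO_0)=\{0\}$.
\end{ex}

\begin{rem}[Locality]
Let $d\ge3$, and let $g_0\in H$ be a spatial rotation by $\pi$ with $\Ad(g_0)h=-h$. Then $W':=g_0W$ is the opposite wedge, and $\tau_h(g_0)=g_0^{-1}$. So $U(g_0)\sV$ has the modular objects $(\Delta^{-1},U(g_0^2)J)$. For integer spin, i.e., if $U(g_0^2)=1$, it is the symplectic complement of $\sV$. In this case the second quantized nets are local: the algebras of regions in $gW$ and $gW'$ commute for every $g\in G$.
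\end{rem}

\appendix

\section{A local tube theorem}

Local versions of Bochner's Tube Theorem are well known (\cite{Ko72}). We prove the one we need, using Gaussian approximation in the manner of Baouendi and Treves \cite{BT81}. Let $B_R\subseteq\R^s$ be the open ball of radius $R$.

\begin{lem}\label{lem:tube}
Let $\omega\subseteq\R^s$ be open, bounded and star-shaped with respect to $0$. Let $Q\subseteq\conv(\omega)$ be compact and convex with $0\in Q$. Then there are $R>0$ and a convex open neighborhood $\cN\subseteq\C^s$ of $iQ$ with the following property. For every bounded holomorphic function $f$ on $B_R+i\omega$, the germ of $f$ at $0$ extends to a holomorphic function on $\cN$ bounded by $\sup|f|$.
\end{lem}

\begin{proof}
Choose a connected open set $\omega'\ni0$ with $\overline{\omega'}\subseteq\omega$ and $Q\subseteq\conv(\omega')$. Let $\Omega_R$ be the interior of the polynomial hull of $E_R:=\overline{B_{R/2}}+i\overline{\omega'}$. These sets are pseudoconvex and increase with $R$, so their union is pseudoconvex. It contains $\R^s+i\omega'$, and hence $\R^s+i\conv(\omega')$ by Bochner's Theorem (\cite[Thm.~2.5.10]{Ho90}). So we can choose $R>4\sup_{y\in\omega}|y|$ such that $\Omega_R$ contains a convex open neighborhood $\cN$ of $iQ$.

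Consider the entire functions
\[ f_n(\zeta):=\Big(\frac n\pi\Big)^{s/2}\int_{B_{3R/4}}e^{-n(\zeta-x)^2}f(x)\,dx .\]
For $\zeta=x_0+iy\in E_R$, we use Stokes' Theorem to shift the domain of integration to $B_{3R/4}+iy$. On the lateral boundary $\partial B_{3R/4}+i[0,1]y$, we have
\[ \operatorname{Re}(\zeta-x)^2\ge R^2/16-\sup_{y\in\omega}|y|^2>0,\]
so its contribution tends to $0$ uniformly in $\zeta$. The shifted integral is a real Gaussian mean of $f(\cdot+iy)$ around $x_0$. Hence $f_n\to f$ uniformly on $E_R$.

It follows that $(f_n)$ converges uniformly on the polynomial hull of $E_R$. The limit is holomorphic on $\cN$, bounded by $\sup|f|$, and equal to $f$ near $0$.
\end{proof}

\end{document}
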